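# The exact Bulow–Klemperer constants for asymmetric bidders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartline and Roughgarden (2009) showed that, for independent but non-identical regular bidders, the VCG auction with every bidder duplicated earns at least 1/2 of the optimal revenue of the original market. They also showed that no constant above 3/4 is possible. We determine the exact constants: 3/4 for a single item and 2/3 for matroid environments. With $m\ge2$ copies of each bidder, the matroid constant is $m/(m+1)$. We also show that in a matroid of rank $k$, duplicating only $k$ bidders gives a constant fraction of the optimal revenue, which answers a question of Fu, Liaw and Randhawa.

## 1. Introduction

Bulow and Klemperer [BK] proved that, for i.i.d. regular bidders, a second-price auction with one extra bidder earns at least as much as the optimal auction. Hartline and Roughgarden [HR] formulated the following version for non-identical bidders.

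There are $n$ bidders with independent regular values. The feasible sets of winners are the independent sets of a matroid, and a single item is the rank-one case. Let $\mathrm{OPT}$ be the optimal expected revenue. Now replace each bidder by $m$ independent copies, at most one of which may win. Let $\mathrm{VCG}_m$ be the expected revenue of the VCG auction, without reserves, in the enlarged market. For a single item, $\mathrm{VCG}_2$ is the revenue of a second-price auction with $2n$ bidders. What is the worst-case value of $\mathrm{VCG}_2/\mathrm{OPT}$?

### Previous results

- Hartline and Roughgarden [HR] proved $\mathrm{VCG}_2\ge\frac12\mathrm{OPT}$ for all matroids. They gave a single-item, two-bidder example with ratio $3/4$.
- Fu, Liaw and Randhawa [FLR] proved the bound $3/4$ for one item and **two** bidders, and recorded the general case as open. For $k$ identical items, they showed that duplicating $k$ bidders gives a constant fraction of $\mathrm{OPT}$. They left open whether this extends to matroids.
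- Feng and Jin [FJ] found the tight constant $1/3$ in a different setting, with monotone hazard rates and downward-closed constraints. For one item and one well-chosen duplicate, they placed the constant in $[0.3817,0.6365]$.

Recent Bulow–Klemperer theorems [BFL, Hua] concern identically distributed bidders. To my knowledge, the interval $[1/2,3/4]$ has not been narrowed for general $n$, either for one item or for matroids.

### New results

**Theorem 1.** For one item and any number of independent regular bidders,
$$\mathrm{VCG}_2\ge\tfrac34\,\mathrm{OPT}.$$
The constant is best possible.

**Theorem 2.** For every matroid, all independent regular bidders and every $m\ge2$,
$$\mathrm{VCG}_m\ge\frac m{m+1}\,\mathrm{OPT}.$$
For every $m$ the constant is best possible, already over uniform matroids. In particular, the constant for duplicates is exactly $2/3$.

**Theorem 3.** In a matroid of rank $k$ with independent regular bidders, weight each bidder by her monopoly revenue, and let $S$ be a maximum-weight basis. Duplicating only the $k$ bidders in $S$ gives VCG revenue at least $\frac13\mathrm{OPT}$. No rule that duplicates $k$ bidders guarantees more than $\frac12\mathrm{OPT}$ over all matroids.

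Theorem 3 does not determine the exact constant, and for $k=1$ the bound of [FJ] is better. What is new is that it holds for every matroid.

### The idea

Sundararajan and Yan [SY, §4.1] studied risk-averse sellers. Their key step is that a concave revenue curve lies above the chord from its peak to $(1,0)$. Hence a regular bidder accepts a price equal to her monopoly revenue with probability at least $1/2$. Expected revenue, which may come from very rare events, is converted into a *probability* of a high bid. The extremal case is their "left-triangle" distribution.

The revenue of an auction without reserves is an integral of such probabilities. We therefore apply their argument at every opportunity cost $t$, drawing the chord from the point where the revenue curve has slope $t$. Related triangle comparisons appear in [DRY, AHNPY, FLR].

For matroids, we combine the chord bound with a sharper form of the exchange argument of [HR]. For one item, we also need a way to move each bidder's contribution between price levels (Lemma 6). This reduces the problem to an algebraic inequality at each level (Lemma 7).

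## 2. Preliminaries and the chord bound

Write a nonnegative value as $V=v(U)$, with $U$ uniform on $(0,1)$ and $v$ nonincreasing. The distribution is *regular* if its revenue curve $R(u)=u\,v(u)$ is concave. Extend $R$ continuously to $[0,1]$. As in [SY, FLR], we assume $R(0)=0$. Section 6 removes this assumption.

The *virtual value* is $\varphi=R'(U)$, and concavity gives $\varphi\le V$. Myerson's theorem [Mye] states that
$$\mathrm{OPT}=\mathbb E\max_{J\text{ independent}}\ \sum_{j\in J}\varphi_j. \tag{1}$$

For one bidder and $t\ge0$, define
$$F(t)=\Pr[V\le t],\qquad q=1-F,\qquad g(t)=\Pr[\varphi\le t],\qquad r=1-g,$$
$$D(t)=\mathbb E(\varphi-t)^+=\int_t^\infty r(s)\,ds=R(r(t))-t\,r(t).$$
Thus $D(0)=\max R$ is the monopoly revenue. For $t>0$ put
$$x(t)=\frac{t}{t+D(t)}.$$
We omit the argument $t$ when it is clear, and use subscripts for bidders.

**Lemma 4 (chord bound).** Fix $t\ge0$ with $0<r(t)<1$. Put $p=t+D/r$ and $a=(D+tr)/g$. Then $p/(p+a)=g$, and
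$$F(s)\le\frac{s}{s+a}\qquad\text{for }0\le s<p.$$

*Proof.* We have $R(r)=D+tr=pr=ag$, which gives $p/(p+a)=g$. Concavity and $R(1)\ge0$ give $R(u)\ge a(1-u)$ on $[r,1]$.

Let $s<p$. If $u\le r$, then $v(u)\ge p>s$. If $r<u<a/(a+s)$, then $v(u)\ge a(1-u)/u>s$. Hence $q(s)\ge a/(a+s)$. ∎

The two excluded cases are simple. If $r(t)=0$, then $D(t)=0$. If $r(t)=1$, then $V\ge R(1)=t+D(t)>t$ almost surely.

**Corollary 5.** For all $t>0$,
$$F(t)\le g(t)x(t),\qquad \int_t^\infty q(s)^2\,ds\ge\bigl(1-g(t)x(t)\bigr)D(t). \tag{2}$$

*Proof.* The cases $r\in\{0,1\}$ follow from the preceding remark. Otherwise $t/(t+a)=gx$, which gives the first bound. For the second,
$$\int_t^p\frac{a^2\,ds}{(a+s)^2}=\frac a{a+t}\cdot\frac{a(p-t)}{a+p}=(1-gx)\,r(p-t)=(1-gx)D.\qquad∎$$

Since $D'=-r$, the following identities hold almost everywhere:
$$-\Bigl(\frac{D^2}{t+D}\Bigr)'=(1-x)^2+r(1-x^2), \tag{3}$$
$$(Dx)'=(1-x)^2-rx^2,\qquad x'=\frac{D+tr}{(t+D)^2}. \tag{4}$$
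Note also that $Dx=t(1-x)$.

## 3. One item

### 3.1 Setup

Assume $\mathrm{OPT}>0$. Put
$$G=\prod_i g_i,\qquad T(t)=\int_t^\infty(1-G(s))\,ds=\mathbb E\bigl(\max_i\varphi_i-t\bigr)^+.$$
Then $T(0)=\mathrm{OPT}$. Since $r_i\le1-G\le\sum_jr_j$,
$$D_i\le T\le\sum_jD_j,\qquad\text{and }T-D_i\text{ is nonincreasing.} \tag{5}$$
Let $\theta>0$ be the unique solution of $T(\theta)=\theta$. Thresholds of this kind are familiar from prophet inequalities [SC].

We define functions $\delta_i(t)$ and $N_i(t)$ separately above and below $\theta$.

**For $t>\theta$,** put $d=T(t)/t$ and $\delta_i=D_i(t)/t$. By (5), $0\le\delta_i\le d\le1$ and $\sum_i\delta_i\ge d$. Put $N_i=N(g_i,\delta_i)$, where
$$N(g,\delta)=(1-d)\bigl[1+\delta(1+g^2)\bigr]+d\bigl[g(2-g)+\delta g(1+g)\bigr].$$
Expanding, with $r=1-g$, gives
$$(1+\delta)^2-N(g,\delta)=\delta^2+r\delta(2+\delta)+(d-\delta)\,r(\delta+r). \tag{6}$$

**For $0<t\le\theta$,** put $\delta_i=D_i(\theta)/\theta$, which does not depend on $t$. By (5), $0\le\delta_i\le1$ and $\sum_i\delta_i\ge1$. With $g_i=g_i(t)$ and $r_i=r_i(t)$, put
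$$N_i=g_i(2-g_i)+2\delta_ig_i-\delta_i^2r_ig_i.$$
Then
$$(1+\delta_i)^2-N_i=(\delta_i+r_i)^2+\delta_i^2r_ig_i. \tag{7}$$

In both ranges define
$$c_i=\frac{N_i}{(1+\delta_i)^2}.$$
In both ranges $x_i\le1/(1+\delta_i)$ and $N_i\ge g_i^2$. Together with (2), (6) and (7), this gives
$$F_i^2\le\frac{g_i^2}{(1+\delta_i)^2}\le c_i\le1. \tag{8}$$

### 3.2 Moving revenue between levels

Both copies of bidder $i$ exceed $t$ with probability $q_i(t)^2$. The next lemma lets us replace this probability by $1-c_i(t)$ under any nondecreasing weight.

**Lemma 6.** For every $i$ and every nondecreasing $w:(0,\infty)\to[0,1]$,
$$\int_0^\infty w\,q_i^2\,dt\ \ge\ \int_0^\infty w\,(1-c_i)\,dt.$$

*Proof.* Drop the index $i$. Both integrands are nonnegative, and each nonempty set $\{w>s\}$ is a half-line. By Tonelli's theorem it suffices to prove
$$\int_\tau^L(1-c)\,dt\le\int_\tau^\infty q^2\,dt\qquad\text{for all }0<\tau<L<\infty. \tag{9}$$

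Define
$$b(t)=\begin{cases}Dx-\dfrac{t\,\delta^2}{1+\delta},&t\le\theta,\\[2mm] (T-D)(1-x),&t>\theta.\end{cases}$$
At $t=\theta$ both expressions equal $\theta\delta(1-\delta)/(1+\delta)$. So $b$ is locally Lipschitz on $(0,\infty)$.

We have $0\le b\le Dx=t(1-x)$. For $t>\theta$ this holds because $0\le T-D\le t$. For $t\le\theta$ it holds because $1-x\ge\delta/(1+\delta)$ and $\delta\le1$.

Put
$$\psi=(1-x)^2+r(1-x^2)-r\,b'.$$

*Step 1: $\psi\ge1-c$ almost everywhere.* For $t>\theta$ we have $x=1/(1+\delta)$. By (5) and (4),
$$-b'\ge(T-D)\,x'=\frac{(d-\delta)(\delta+r)}{(1+\delta)^2}.$$
Hence $(1+\delta)^2\psi$ is at least the right side of (6), as required.

For $t<\theta$, (4) gives
$$\psi=(1-gx)^2+\frac{r\delta^2}{1+\delta}\ \ge\ \frac{(\delta+r)^2+\delta^2rg}{(1+\delta)^2}.$$
Here we used $x\le1/(1+\delta)$ and $g\le 1+\delta$. The right side is $1-c$ by (7).

*Step 2: integrating $\psi$.* By (3),
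$$\int_\tau^L\bigl[(1-x)^2+r(1-x^2)\bigr]dt\le\frac{D(\tau)^2}{\tau+D(\tau)}=D(\tau)\bigl(1-x(\tau)\bigr).$$
For $0\le s<r(\tau)$ let $t_s=\sup\{t\in[\tau,L]:r(t)>s\}$. Since $r$ is nonincreasing, Fubini's theorem gives
$$-\int_\tau^Lr\,b'\,dt=\int_0^{r(\tau)}\bigl(b(\tau)-b(t_s)\bigr)\,ds\le r(\tau)D(\tau)x(\tau).$$
Adding the two bounds and using (2),
$$\int_\tau^L\psi\,dt\le\bigl(1-g(\tau)x(\tau)\bigr)D(\tau)\le\int_\tau^\infty q^2\,dt.$$
With Step 1, this proves (9). ∎

### 3.3 An inequality at each level

Fix $t$, and define a polynomial in $z=(z_1,\dots,z_n)$ by
$$Q_t(z)=\prod_iz_i+\sum_i(c_i-z_i)\prod_{j\ne i}z_j.$$

**Lemma 7.** Let $z_i=F_i(t)^2$ and $X=t/(t+T(t))$. Then
$$1-Q_t(z)\ge\begin{cases}1-\frac34G,&t\le\theta,\\[1mm](1-X)^2+(1-G)(1-X^2),&t>\theta.\end{cases}$$

*Proof.* On the box $\prod_i[0,c_i]$,
$$\frac{\partial Q_t}{\partial z_i}=\sum_{j\ne i}(c_j-z_j)\prod_{l\ne i,j}z_l\ge0.$$
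So by (8), $Q_t(z)\le Q_t(\hat z)$, where $\hat z_i=g_i^2/(1+\delta_i)^2$.

We bound $Q_t(\hat z)$ as a polynomial in $g_1,\dots,g_n$, with the other parameters fixed. By continuity we may assume that all $g_i>0$. Put $\Delta=\sum_i\delta_i$. Since $\prod_i(1+\delta_i)\ge1+\Delta$ and $N_i\ge g_i^2$,
$$Q_t(\hat z)\le\frac{G^2}{(1+\Delta)^2}\Bigl[1+\sum_i\Bigl(\frac{N_i}{g_i^2}-1\Bigr)\Bigr]. \tag{10}$$
We will use the elementary bounds
$$g_i^{-\ell}\le G^{-\ell},\qquad\sum_i(g_i^{-\ell}-1)\le G^{-\ell}-1\qquad(\ell=1,2). \tag{11}$$

*Case $t\le\theta$.* Here $\Delta\ge1$, and
$$\frac{N_i}{g_i^2}-1=2\delta_i+(2+2\delta_i-\delta_i^2)(g_i^{-1}-1)\le2\delta_i+3(g_i^{-1}-1).$$
By (11), the bracket in (10) is at most
$$1+2\Delta+3(G^{-1}-1)\le\frac{1+2\Delta}{G}.$$
Hence $Q_t(\hat z)\le G\,(1+2\Delta)/(1+\Delta)^2\le\frac34G$.

*Case $t>\theta$.* Here
$$\frac{N_i}{g_i^2}-1=(1-d)\bigl[(g_i^{-2}-1)+\delta_i(1+g_i^{-2})\bigr]+d\bigl[2(g_i^{-1}-1)+\delta_i(1+g_i^{-1})\bigr].$$
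By (11), the bracket in (10) is at most $N(G,\Delta)/G^2$. Hence
$$Q_t(\hat z)\le\frac{N(G,\Delta)}{(1+\Delta)^2}.$$

Write $N(G,y)=\alpha+\beta y$. We have $0\le\beta\le2\alpha$, because $1+G^2\le2$ and $G(1+G)\le2G(2-G)$. The function $(\alpha+\beta y)/(1+y)^2$ has derivative $(\beta-2\alpha-\beta y)/(1+y)^3$, so it is nonincreasing for $y\ge0$. Since $\Delta\ge d$, identity (6) with $\delta=d$ gives
$$1-Q_t(\hat z)\ge1-\frac{N(G,d)}{(1+d)^2}=\frac{d^2+(1-G)\,d(2+d)}{(1+d)^2}.$$
This is the claimed bound, because $X=1/(1+d)$. ∎

### 3.4 The guarantee in Theorem 1

The revenue $\mathrm{VCG}_2$ is the integral over $t$ of the probability that at least two of the $2n$ values exceed $t$. Put $z_i=F_i(t)^2$ and $w_i=\prod_{j\ne i}z_j$. The event splits into two disjoint parts.

- At least two different pairs contain a value above $t$. This has probability $K=1-\prod_iz_i-\sum_i(1-z_i)w_i$.
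- Both members of one pair exceed $t$, and nobody else does. This has probability $\sum_iw_iq_i^2$.

Each $w_i$ is nondecreasing in $t$, so Lemma 6 gives
$$\mathrm{VCG}_2\ge\int_0^\infty\Bigl[K+\sum_iw_i(1-c_i)\Bigr]dt=\int_0^\infty\bigl(1-Q_t(z)\bigr)\,dt.$$

Now apply Lemma 7. The range $t\le\theta$ contributes at least
$$\int_0^\theta\Bigl[\tfrac14+\tfrac34(1-G)\Bigr]dt=\frac\theta4+\frac34(\mathrm{OPT}-\theta).$$
Since $T'=-(1-G)$, identity (3) also holds with $(T,1-G,X)$ in place of $(D,r,x)$. So the range $t>\theta$ contributes at least
$$\frac{T(\theta)^2}{\theta+T(\theta)}=\frac\theta2.$$
The two contributions sum to $\frac34\mathrm{OPT}$. ∎

## 4. Matroids

### 4.1 A threshold bound on the optimal revenue

Delete all loops, since those bidders can never win. Replace bidder $i$ by a group of $m_i\ge1$ independent copies. Let $M_i$ and $Y_i$ be the highest and second-highest values in the group, with $Y_i=0$ if $m_i=1$. Define
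$$A_t=\{i:M_i>t\},\qquad\tau_i=\inf\{t\ge0:\ i\notin\operatorname{span}(A_t\setminus\{i\})\}.$$
The threshold $\tau_i$ is independent of the values in group $i$. Also, $\tau_i>t$ exactly when $i\in\operatorname{span}(A_t\setminus\{i\})$.

We use the standard description of VCG on a matroid. It selects a maximum-weight basis $B$ for the weights $M_i$, so $B\cap A_t$ is a basis of $A_t$ for every $t$. If $M_i>\tau_i$ then $i\in B$, and if $i\in B$ then $M_i\ge\tau_i$. The top copy in each group $i\in B$ wins and pays its critical bid, $\max(\tau_i,Y_i)$. The revenue is therefore
$$\Pi+\sum_i(Y_i-\tau_i)^+,\qquad\text{where }\Pi=\sum_{i\in B}\tau_i. \tag{12}$$

**Lemma 8.** For every independent set $J$ and all real numbers $y_j\le M_j$,
$$\sum_{j\in J}y_j\le\Pi+\sum_{j\in J}(y_j-\tau_j)^+.$$

*Proof.* Let $C_t=\{i:\min(M_i,\tau_i)>t\}$. The set $A_t\setminus C_t$ consists of the coloops of the matroid restricted to $A_t$. Deleting coloops from a basis leaves a basis of the remaining elements, so $B\cap C_t$ is a basis of $C_t$. Therefore
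$$\sum_{j\in J}\min(M_j,\tau_j)=\int_0^\infty|J\cap C_t|\,dt\le\int_0^\infty\operatorname{rank}(C_t)\,dt=\int_0^\infty|B\cap C_t|\,dt=\Pi. \tag{13}$$
The lemma follows because $y_j\le\min(M_j,\tau_j)+(y_j-\tau_j)^+$. ∎

Apply the lemma with $y_j$ equal to the virtual value of the first copy of bidder $j$. By (1) and independence,
$$\mathrm{OPT}\le\mathbb E\,\Pi+\sum_i\mathbb E\,D_i(\tau_i). \tag{14}$$

### 4.2 The guarantee in Theorem 2

**Lemma 9.** Let $Y$ be the second-highest of $m\ge2$ independent draws from a regular distribution. For every $t\ge0$,
$$mD(t)\le t\bigl(1-F(t)^m\bigr)+(m+1)\,\mathbb E(Y-t)^+.$$

*Proof.* If $r(t)=0$ then $D=0$. If $r(t)=1$ then $Y\ge t+D$ almost surely. In both cases the claim holds.

Otherwise take $a$ and $p$ from Lemma 4, and put $f=t/(t+a)$. Then $F(t)\le f<g$. From $t=af/(1-f)$ and $D=ag-tr$ we get
$$D=a\,\frac{g-f}{1-f}\le a.$$

We have $\Pr[Y>s]=H(F(s))$, where
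$$H(y)=1-y^m-my^{m-1}(1-y)=(1-y)^2\sum_{j=1}^{m-1}jy^{j-1}$$
is nonincreasing on $[0,1]$. Apply Lemma 4 on $[t,p)$ and substitute $y=s/(s+a)$, so that $ds=a\,dy/(1-y)^2$. This gives
$$\mathbb E(Y-t)^+\ge a\sum_{j=1}^{m-1}(g^j-f^j)\ge a(g-f)\sum_{l=0}^{m-2}f^l. \tag{15}$$

Next,
$$t\bigl(1-F(t)^m\bigr)\ge t(1-f^m)=a\sum_{j=1}^mf^j\ge D\sum_{j=1}^mf^j.$$
Hence
$$mD-t\bigl(1-F(t)^m\bigr)\le D\sum_{j=1}^m(1-f^j)=a(g-f)\sum_{l=0}^{m-1}(m-l)f^l.$$
Since $f^{m-1}\le f^0$, the last sum is at most $(m+1)\sum_{l=0}^{m-2}f^l$. Now (15) finishes the proof. ∎

Take all $m_i=m$. Group $i$ wins whenever $M_i>\tau_i$, so
$$\mathbb E\,\Pi\ge\sum_i\mathbb E\bigl[\tau_i\bigl(1-F_i(\tau_i)^m\bigr)\bigr].$$
Multiply (14) by $m$, apply Lemma 9 conditionally on each $\tau_i$, and use (12):
$$m\,\mathrm{OPT}\le m\,\mathbb E\,\Pi+\mathbb E\,\Pi+(m+1)\sum_i\mathbb E(Y_i-\tau_i)^+=(m+1)\,\mathrm{VCG}_m.\qquad∎$$

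### 4.3 The guarantee in Theorem 3

Let $\mu_i=D_i(0)$, and let $S$ be a basis maximizing $\mu(S)=\sum_{i\in S}\mu_i$. Take $m_i=2$ for $i\in S$ and $m_i=1$ otherwise. Write $\mathrm{VCG}_S$ for the resulting expected revenue.

The bound $F_i\le x_i$ from (2) gives
$$D_i(t)\le q_i(t)\bigl(t+D_i(t)\bigr)\le q_i(t)(t+\mu_i).$$
This extends to $t=0$ by right-continuity. Since $\Pr[i\in B\mid\tau_i]\ge q_i(\tau_i)$, inequality (14) yields
$$\mathrm{OPT}\le2\,\mathbb E\,\Pi+\mathbb E\,\mu(B)\le2\,\mathrm{VCG}_S+\mu(S).$$

Letting $t\to0$ in (2) shows that $\mathbb E\,Y_i\ge\mu_i$ for $i\in S$. Lemma 8, with $J=S$ and $y_j=Y_j$, shows that $\sum_{i\in S}Y_i$ is at most the revenue (12). Hence $\mu(S)\le\mathrm{VCG}_S$, and so $\mathrm{OPT}\le3\,\mathrm{VCG}_S$. ∎

## 5. The upper bounds

For $a>0$ and $L>1$, let $P_{a,L}$ be the distribution on $[0,L]$ with
$$\Pr[V>s]=\frac a{a+s}\qquad(0\le s<L).$$
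Its revenue curve is $\min\{Lu,\,a(1-u)\}$, so it is regular. Up to scaling, it is the left-triangle distribution of [SY]. Constant values are also regular.

**Theorem 1.** This is the example of [HR]. One bidder has value $1$, and the other has distribution $P_{1,L}$. Offering price $L$ to the second bidder and then price $1$ to the first earns $2L/(L+1)$. On the other hand,
$$\mathrm{VCG}_2=1+\int_1^L\frac{ds}{(1+s)^2}<\frac32.$$
Let $L\to\infty$.

**Theorems 2 and 3.** Fix $m\ge1$ and $L>1$, and sell $k$ identical items. There are $k+1$ bidders with value $1$. There are also $k^2$ *rare* bidders with distribution $P_{a,L}$, where $a=1/(mk)$. We let $k\to\infty$.

Let $Z$ be the number of rare bidders with value $L$. Then $Z/k\to1/(mL)$ in probability. Offering price $L$ to the rare bidders and selling the remaining items to the other bidders at price $1$ earns $k+(L-1)\min(Z,k)$. So
$$\mathrm{OPT}\ge k\Bigl(1+\frac{L-1}{mL}-o(1)\Bigr). \tag{16}$$

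Consider any enlarged market with at most $m+1$ copies per group and at most $mk^2+k$ rare copies in total. We bound the two terms of (12).

*First term.* For $1<t<L$, the count $|A_t|$ is a sum of independent indicators with mean at most $(mk^2+k)a/t\le(k+1)/t$. Chebyshev's inequality gives $\Pr[|A_t|>k]\to0$. The set $C_t$ is empty unless $|A_t|>k$. By (13) and dominated convergence,
$$\mathbb E\,\Pi\le k+k\int_1^L\Pr[|A_t|>k]\,dt=k+o(k).$$

*Second term.* The $k+1$ bidders of value $1$ force $\tau_i\ge1$ for every $i$. Only rare groups contribute, and a union bound over pairs of copies gives
$$\sum_i\mathbb E(Y_i-\tau_i)^+\le k^2\binom{m+1}2\int_1^\infty\frac{a^2}{s^2}\,ds\le1.$$

So the VCG revenue is at most $k+o(k)$. Compare this with (16), and let $k\to\infty$ and then $L\to\infty$. The limiting ratio is at most $m/(m+1)$.

For $m\ge2$, this covers the market with $m$ copies of every bidder, and completes Theorem 2. For $m=1$, it covers every way of duplicating $k$ bidders, and completes Theorem 3. ∎

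## 6. Revenue curves with $R(0)>0$

The guarantees also hold without the assumption $R_i(0)=0$. Cap all values at $L$. The new revenue curves $\min\{R_i(u),Lu\}$ are concave and vanish at $0$, so the theorems apply to the capped instance.

Capping does not increase VCG revenue. To see this, treat the copies as elements of a larger matroid. By (12) and (13), the revenue is then $\int_0^\infty\operatorname{rank}(C_t)\,dt$. The set $C_t$ is the union of the circuits inside $A_t$, so it grows with the values.

Any truthful mechanism with nonnegative payments earns the same before and after capping whenever no value exceeds $L$. By monotone convergence, the capped optimal revenue has limit inferior at least $\mathrm{OPT}$. Letting $L\to\infty$ gives Theorems 1 and 2. For Theorem 3, the capped monopoly revenues converge to the original ones. So $S$ is within $o(1)$ of maximum weight in the capped instance, and the proof in Section 4.3 loses only $o(1)$.
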